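\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Tower Rings]{Tower Rings and the Complete Integral Closure of a One-Dimensional Mori Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tower rings are one-dimensional Mori domains built from an ascending chain of rings.
We use them to show that the complete integral closure of a one-dimensional local Mori domain need not be a Krull domain, a Mori domain, or completely integrally closed.
We then determine exactly which countable domains occur as such complete integral closures.
They include all countable one-dimensional integrally closed local domains.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much of the Krull--Akizuki theorem survives for Mori domains, where a \textit{Mori domain} is an integral domain with the ascending chain condition on divisorial ideals.
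Noetherian domains are Mori, and Krull domains are precisely the completely integrally closed Mori domains.
The integral closure of a Noetherian domain is Krull, and in dimension one it is Dedekind.
One therefore hopes that the complete integral closure $R^*$ of a Mori domain $R$ is Krull.

Barucci proved that this is so when $R$ has nonzero conductor in $R^*$ \cite{Barucci86} and when $R$ is seminormal \cite{Barucci94}.
Roitman \cite{Roitman90} showed that it fails in general, although $R^{**}$ is always completely integrally closed.
The one-dimensional case was later taken up by Gebru \cite{Gebru}, who set out to prove that there the answer is affirmative.

The answer in dimension one is in fact negative.
For any field $k$, the ring of finite sums
\begin{equation}\label{FirstExample}
R = k[[t]] + t\,k[[t^{1/2}]] + t^2\,k[[t^{1/4}]] + t^3\,k[[t^{1/8}]] + \cdots
\end{equation}
is a one-dimensional local Mori domain, and $R^*$ is a valuation ring with value group $\mathbb{Z}[1/2]$.
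This ring is not Noetherian, but it acquires its new elements so slowly that the divisorial ideals above any fixed power of $t$ are controlled by finitely many Artinian rings.
We call rings with this feature tower rings.
They are flexible enough to give a complete answer for countable domains.

\begin{theorem}\label{MainTheorem}
A countable domain $T$ is the complete integral closure of a one-dimensional local Mori domain if and only if the following hold.
\begin{enumerate}
\item $T$ is one-dimensional and integrally closed.
\item The Jacobson radical $J$ of $T$ is nonzero.
\item $T/J$ contains a field, and every finite subset of $T/J$ lies in a subring that is a finite product of fields.
\end{enumerate}
These conditions are necessary whether or not $T$ is countable.
\end{theorem}

Conditions (2) and (3) are automatic for a one-dimensional local domain.
Along with the theorem we establish the following facts.
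\begin{itemize}
\item Every countable one-dimensional local domain is integral over a one-dimensional local Mori domain with the same quotient field.
\item For a one-dimensional local Mori domain $R$, the ring $R^*$ can be a nondiscrete valuation ring, an almost Dedekind domain that is not Dedekind, or a ring that is neither Mori nor completely integrally closed.
\item Examples with $R^*$ not Krull occur among the overrings of every two-dimensional regular local ring.
\item The complete integral closure of a one-dimensional Mori domain is always one-dimensional.
\item The countable domains of the form $R^{**}$, with $R$ a one-dimensional local Mori domain, can also be listed exactly.
\end{itemize}

For local $T$ we can weaken countability to the requirement that $T$ be the union of a sequence of Noetherian subrings, each contained in the next.
We do not know whether countability can simply be dropped from Theorem~\ref{MainTheorem}.
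The proof of the theorem is self-contained, and the claims about the ring \eqref{FirstExample} are proved by the end of Section~\ref{SectionClosure}.

\section{Divisorial ideals and almost integral elements}\label{SectionPreliminaries}

We collect here our notation and three elementary facts.
Rings are commutative, and subrings contain the identity.
See \cite{Barucci00} for a survey of Mori domains.

Let $R$ be a domain with quotient field $K$.
For subsets $X,Y$ of $K$ we write $(X:Y) = \{z \in K : zY \subseteq X\}$.
A nonzero ideal $I$ of $R$ is \textit{divisorial} if $I = (R:(R:I))$, or equivalently if $I$ is an intersection of principal fractional ideals.
An element $f \in K$ is \textit{almost integral} over $R$ if $(R:R[f]) \ne 0$.
These elements form the \textit{complete integral closure} $R^*$, which contains the integral closure $R'$.

First, suppose that every nonzero ideal $I$ of $R$ contains a finitely generated ideal $F$ with $(R:F) = (R:I)$.
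Then $R$ is Mori.
Indeed, let $I$ be the union of an ascending chain of divisorial ideals $I_n$.
The ideal $F$ lies in some $I_n$, and then $I \subseteq (R:(R:I)) = (R:(R:F)) \subseteq I_n$.

Second, if $S$ is a ring between $R$ and $K$ with $(R:S) \ne 0$, then $R^* = S^*$.
This is immediate from the definition.

Third, suppose that $R[1/a] = K$ for some nonzero nonunit $a \in R$.
Then every nonzero ideal of $R$ contains a power of $a$, and so every nonzero prime contains $a$.
Moreover $R^* \ne K$.
For if $c \ne 0$ and $c/a^n \in R$ for all $n \ge 0$, choose $N$ with $a^N \in cR$; then $1/a = a^N/a^{N+1} \in R$, a contradiction.
These remarks apply to any nonzero element $a$ of the Jacobson radical of a one-dimensional domain $R$, and in that case the Jacobson radical is $\sqrt{aR}$.

\section{The construction of tower rings}\label{SectionConstruction}

Fix a field $K$ and a nonzero element $a \in K$.
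A \textit{tower} is a chain of subrings $S_0 \subseteq S_1 \subseteq S_2 \subseteq \cdots$ of $K$, with $a \in S_0$, such that
\begin{enumerate}
\item[(T1)] $aS_{n+1} \subseteq S_n$ for all $n$, so that $aS_{n+1}$ is an ideal of $S_n$,
\item[(T2)] $S_n/aS_{n+1}$ is a nonzero Artinian ring for all $n$, and
\item[(T3)] $S_0[1/a] = K$.
\end{enumerate}
We call $R = S_0$ a \textit{tower ring}, and we call $T = \bigcup_n S_n$ the \textit{top} of the tower.
Repeated use of (T1) gives
\begin{equation}\label{Conductor}
a^nS_n \subseteq R \quad \text{for all } n \ge 0.
\end{equation}

Chains in which each ring shares an ideal with the next are familiar from Lipman's work on Arf rings \cite{Lipman} and from Olberding's work on stable domains \cite{Olberding}; Gabelli and Roitman \cite{GR} proved that one-dimensional stable domains are Mori.
A single step of a tower is a pullback, and the Mori property of pullbacks is studied in \cite{Barucci83, Roitman89}.
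In our situation none of the $S_n$ is known in advance to be Mori, and the top usually is not.

A tower ring is one-dimensional and semilocal.
To see this, note that $(aS_1)^2 = a(aS_1) \subseteq aR$.
By (T3), the nonzero primes of $R$ are therefore exactly the primes that contain $aS_1$, and (T2) applies.
In particular, $R$ is local when $S_0/aS_1$ is local.

All of our towers come from one recipe.
Let $T$ be a domain with quotient field $K$, and let $a$ be a nonzero nonunit of $T$ with $T[1/a] = K$.
Suppose that $T$ is the union of subrings $A_0 \subseteq A_1 \subseteq \cdots$ such that $a \in A_0$ and
\begin{equation}\label{Recipe}
A_n/(A_n \cap aA_{n+1}) \text{ is Artinian for all } n.
\end{equation}
Let $S_n$ be the set of finite sums
\[ S_n = A_n + aA_{n+1} + a^2A_{n+2} + \cdots. \]
This is a ring, because $a^iA_{n+i} \cdot a^jA_{n+j} \subseteq a^{i+j}A_{n+i+j}$.
We have $A_n \subseteq S_n \subseteq S_{n+1} \subseteq T$ and $S_n = A_n + aS_{n+1}$.
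Thus (T1) holds, and $S_n/aS_{n+1}$ is a homomorphic image of the ring in \eqref{Recipe}.
It is nonzero since $1 \notin aT$, so (T2) holds.
Finally $a^nA_n \subseteq S_0$, so $S_0[1/a] = T[1/a] = K$.
Hence the $S_n$ form a tower with top $T$.
Its tower ring contains $A_0$, and it is local if $A_0/(A_0 \cap aA_1)$ is local.

The ring \eqref{FirstExample} is the case $A_n = k[[t^{1/2^n}]]$ and $a = t$.

\section{Tower rings are Mori}\label{SectionMori}

In this section we verify the criterion of Section~\ref{SectionPreliminaries} for a tower ring.
The point is that moving one step up the tower lowers by one the power of $a$ that has to be considered.
For this reason we treat all the rings of the tower at once.

\begin{lemma}\label{MoriLemma}
Let $S_0 \subseteq S_1 \subseteq \cdots$ be a tower, and let $n,N \ge 0$.
If $I$ is an ideal of $S_n$ that contains $a^N$, then $(S_n:I) = (S_n:F)$ for some finitely generated ideal $F \subseteq I$.
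\end{lemma}

\begin{proof}
We use induction on $N$, for all $n$ simultaneously.
If $N = 0$, then $I = S_n$ and we take $F = I$.
Let $N \ge 1$, and write
\[ S = S_n, \qquad U = S_{n+1}, \qquad C = S/aU. \]
The $S$-module $C$ has finite length.

Let $L = \{x \in U : ax \in I\}$, so that $aL = I \cap aU$.
Since $a^{N-1} \in L$, the induction hypothesis applies to the ideal $LU$ of $U$.
The finitely generated ideal that it provides is contained in $x_1U + \cdots + x_rU$ for some $x_1,\ldots,x_r \in L$.
Therefore
\begin{equation}\label{UpperFloor}
(U:\{x_1,\ldots,x_r\}) = (U:L).
\end{equation}
Since $I/aL$ embeds in $C$, there are $y_1,\ldots,y_s \in I$ such that
\[ I = aL + y_1S + \cdots + y_sS. \]
Let $F_0 \subseteq I$ be the ideal of $S$ generated by $ax_1,\ldots,ax_r,y_1,\ldots,y_s$.

Suppose $z \in (aU:F_0)$.
Then $zx_i \in U$ for each $i$, so $zL \subseteq U$ by \eqref{UpperFloor}, and hence $z(aL) \subseteq aU$.
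Since also $zy_j \in aU$ for each $j$, we obtain $zI \subseteq aU \subseteq S$.
This shows that
\[ (aU:F_0) \subseteq (S:I) \subseteq (S:F_0). \]
Multiplication by the $r+s$ generators of $F_0$ defines an $S$-linear map $(S:F_0) \rightarrow C^{r+s}$ with kernel $(aU:F_0)$.
Consequently $(S:F_0)/(S:I)$ has finite length.

We may therefore choose a finitely generated ideal $F$ with $F_0 \subseteq F \subseteq I$ for which $(S:F)$ is minimal.
For every $y \in I$, minimality gives $(S:F) = (S:F+yS)$.
Hence $(S:F) = (S:I)$.
\end{proof}

By (T3), every nonzero ideal of $S_0$ contains a power of $a$.
The lemma thus applies to all nonzero ideals of $S_0$, and we conclude that every tower ring is a Mori domain.

\section{The complete integral closure of a tower ring}\label{SectionClosure}

Let $R$ be a tower ring and let $T$ be the top of its tower.
We prove that
\begin{equation}\label{ClosureFormula}
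R^* = T'.
\end{equation}
The right side is the ordinary integral closure of $T$.
This is what will allow $R^*$ not to be completely integrally closed.

An element of $K$ that is integral over $T$ is integral over some $S_n$, and so it lies in $S_n^*$.
By \eqref{Conductor}, $S_n^* = R^*$.
Thus $T' \subseteq R^*$.

Conversely, let $f \in R^*$.
The nonzero ideal $(R:R[f])$ of $R$ contains some power $a^N$, so $R[f] \subseteq a^{-N}S_0$.
For $0 \le n \le N$ we define an $S_n$-submodule $E_n$ of $a^{n-N}S_n$ by
\[ E_0 = R[f], \qquad E_{n+1} = S_{n+1}\cdot(E_n \cap a^{n+1-N}S_{n+1}). \]
For $n<N$, the $S_n$-module $E_n/(E_n \cap a^{n+1-N}S_{n+1})$ embeds in
\[ a^{n-N}S_n/a^{n+1-N}S_{n+1} \cong S_n/aS_{n+1}, \]
so it is finitely generated.
It follows that $TE_n$ is the sum of $TE_{n+1}$ and a finitely generated $T$-module.
After $N$ steps we have
\[ T[f] = TE_0 = TE_N + G \]
for a finitely generated $T$-module $G$.
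Now $E_N \subseteq S_N$, so $TE_N \subseteq T \subseteq T[f]$.
Hence $T[f] = T + G$ is a finitely generated $T$-module, and $f \in T'$.
This proves \eqref{ClosureFormula}.

For the ring \eqref{FirstExample}, the top is the valuation ring $\bigcup_n k[[t^{1/2^n}]]$.
So this ring is a one-dimensional local Mori domain whose complete integral closure is a nondiscrete valuation ring, which is not a Krull domain.

We also record when the top is integral over the tower ring.
Let $f \in \sqrt{aT}$, say $f^m = ag$ with $g \in S_n$ and $m,n \ge 1$.
Then $f^{mn} = a^ng^n \in R$ by \eqref{Conductor}.
Now suppose that $T/\sqrt{aT}$ is integral over the image of $R$.
For any $f \in T$ there is a monic polynomial $p \in R[X]$ with $p(f) \in \sqrt{aT}$.
A positive power of $p(f)$ then lies in $R$, so $f$ is integral over $R$.
In this case, therefore, $T$ is integral over $R$ and $R' = R^* = T'$.

\section{Many domains are tops of towers}\label{SectionRealization}

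Throughout this section, $T$ is a one-dimensional domain with nonzero Jacobson radical $J$, and $a$ is a fixed nonzero element of $J$.
We do not assume that $T$ is integrally closed.
We look for subrings $A_n$ as in Section~\ref{SectionConstruction}.
They will be Noetherian, though in general not one-dimensional.

For a subring $B$ of $T$, let $B^\natural \subseteq T$ be the localization of $B$ at the set of those of its elements that are units in $T$.
We say that $B$ is \textit{split, with $r$ factors}, if its image in $T/J$ has the form $D_1 \times \cdots \times D_r$, where each $D_i$ is a subring of a field $k_i$ and $k_1 \times \cdots \times k_r$ is a subring of $T/J$.

Suppose that $B$ is Noetherian and split.
An element of $B$ is a unit in $T$ exactly when its image is a unit in $T/J$, and this happens exactly when all $r$ of its components are nonzero.
So $B^\natural/(B^\natural \cap J)$ is the product of the quotient fields of the $D_i$.
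Since $J = \sqrt{aT}$, the ideal $B^\natural \cap J$ is the radical of $B^\natural \cap aT$.
Hence $B^\natural/(B^\natural \cap aT)$ is a zero-dimensional Noetherian ring.
It is therefore Artinian, and it is local if $r = 1$.

We claim the following.
\begin{quote}
Let $T$ be the union of a chain $B_0 \subseteq B_1 \subseteq \cdots$ of split Noetherian subrings, where $B_0$ contains $a$ and has one factor.
Then $T$ is the top of a tower whose tower ring is local and contains $B_0$.
\end{quote}
To prove this, put $A_n = B_n^\natural$.
These rings form an ascending chain with union $T$.
Since $A_n$ is Noetherian, $a^{-1}(A_n \cap aT)$ is a finitely generated $A_n$-submodule of $T$, so it lies in $A_m$ for some $m>n$.
After passing to a subsequence that begins with $A_0$, we may assume that $A_n \cap aT = A_n \cap aA_{n+1}$ for all $n$.
By the previous paragraph, \eqref{Recipe} holds and $A_0/(A_0 \cap aA_1)$ is local.
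The recipe of Section~\ref{SectionConstruction} now proves the claim.

We apply the claim in two cases.

In the first case, $T$ is countable and satisfies condition (3) of Theorem~\ref{MainTheorem}.
List its elements as $t_1,t_2,\ldots$, and let $B_0$ be the subring generated by $a$.
The image of $B_0$ in $T/J$ is the prime subring, which lies in a subfield of $T/J$.
So $B_0$ is split with one factor.
Suppose a finitely generated subring $B_n$ has been chosen.
The image of $B_n[t_{n+1}]$ lies in a subring $k_1 \times \cdots \times k_r$ of $T/J$, with each $k_i$ a field.
Obtain $B_{n+1}$ by adjoining to $B_n[t_{n+1}]$ a preimage of each of the $r$ primitive idempotents of this product.
A subring of the product that contains these idempotents is the product of its projections, so $B_{n+1}$ is split.
The claim, together with Sections~\ref{SectionConstruction}--\ref{SectionClosure}, gives a one-dimensional local Mori domain $R$ with $R^* = T'$.
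This proves that the conditions of Theorem~\ref{MainTheorem} are sufficient.

In the second case, $T$ is local, of any cardinality, and is the union of a chain $B_0 \subseteq B_1 \subseteq \cdots$ of Noetherian subrings.
Here $T/J$ is a field, so every subring of $T$ is split with one factor.
Applying the claim to the rings $B_n[a]$, we obtain a one-dimensional local Mori domain $R$, with the same quotient field as $T$, such that
\begin{equation}\label{LocalCase}
B_0 \subseteq R \subseteq T \quad \text{and} \quad R^* = T'.
\end{equation}
If $T$ is local and countable, then $B_0$ may be any Noetherian subring of $T$, since we can take $B_n = B_0[t_1,\ldots,t_n]$.

For a countable local $T$, a suitable choice of $B_0$ makes $T$ integral over $R$.
Let $p \ge 0$ be the characteristic of $T/J$.
Lift a transcendence basis of $T/J$ over its prime field to elements of $T$, and let $\mathbb{Z}[\mathbf{X}] \rightarrow T$ send a set of indeterminates to these lifts.
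Every polynomial outside $p\mathbb{Z}[\mathbf{X}]$ maps to a unit.
The map therefore extends to the localization of $\mathbb{Z}[\mathbf{X}]$ at $p\mathbb{Z}[\mathbf{X}]$, which is a field or a DVR.
Let $B_0$ be its image.
Then $B_0$ is Noetherian, and its image in $T/J$ is a field over which $T/J$ is algebraic.
By the last paragraph of Section~\ref{SectionClosure}, $T$ is integral over $R$.

Thus every countable one-dimensional local domain is integral over a one-dimensional local Mori domain with the same quotient field.
In other words, for countable one-dimensional local domains the Mori property places no restriction at all on the integral closure.

\section{Mori domains with nonzero pseudo-radical}\label{SectionPseudoradical}

The \textit{pseudo-radical} of a domain is the intersection of its nonzero prime ideals.
To prove that the conditions of Theorem~\ref{MainTheorem} are necessary, we need a fact about Mori domains for which this ideal is nonzero.
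It belongs to the theory of prime spectra of Mori domains, for which see \cite{BH}, and we include a direct proof without claiming it as new.

Let $S$ be a Mori domain with quotient field $K$, and let $a \in S$ be a nonzero nonunit with $S[1/a] = K$.
We show that $S/aS$ is zero-dimensional and has finitely many prime ideals.

For the first assertion it is enough to find, for each nonzero $f \in S$, an element $s \in S$ and an integer $n \ge 0$ with
\begin{equation}\label{PiRegular}
f^n(1-fs) \in aS.
\end{equation}
Indeed, \eqref{PiRegular} shows that $f$ is zero or a unit modulo any prime that contains $a$.

The ideals $S \cap (a/f^n)S$ are divisorial and ascend with $n$.
Hence there is an $e \ge 1$ such that, for all $s \in S$ and $n \ge 0$,
\[ f^ns \in aS \quad \text{implies} \quad f^es \in aS. \]
Put $c = a/f^e$ and $U = S[c]$, so that $U = S + cU$.
Clearing denominators shows that every element of $cU$ is multiplied into $aS$ by some power of $f$.

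We first check that $f$ is not a zero divisor on $U/cU$.
Let $y \in U$ with $fy \in cU$, and write $y = s + cy_1$ with $s \in S$ and $y_1 \in U$.
Then $fs \in cU$, so $f^ns \in aS$ for some $n$.
Hence $f^es \in aS$, that is, $s \in cS$.
Therefore $y \in cU$.

Now let $h = f - c$.
If $h = 0$, then $f^{e+1} = a$, and \eqref{PiRegular} holds with $s = 0$.
Otherwise $1/h \in S[1/a]$, so $hU$ contains a power of $a$.
Since $a = cf^e \equiv c^{e+1} \pmod{hU}$, there is a least $m \ge 0$ with $c^m \in hU$, say $c^m = hy$.
If $m \ge 1$, then $fy = c(y + c^{m-1}) \in cU$, so $y \in cU$ and $c^{m-1} \in hU$, contrary to the choice of $m$.
Thus $1 = (f-c)y$.
Writing $y = s + cy_1$ as before, we find that $1 - fs \in cU$, and \eqref{PiRegular} follows.

For the second assertion, suppose that the zero-dimensional ring $S/aS$ has infinitely many primes.
Its spectrum is then an infinite Boolean space, so it has an infinite sequence $\epsilon_1,\epsilon_2,\ldots$ of nonzero orthogonal idempotents.
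Let $x_i \in S$ be a preimage of $\epsilon_i$, and consider the divisorial ideals
\[ I_n = S \cap \bigcap_{i \ge n} (a/x_i)S. \]
They ascend, and $x_n$ lies in $I_{n+1}$ but not in $I_n$.
This contradicts the Mori property.

\section{The complete integral closure is one-dimensional}\label{SectionNecessity}

Let $R$ be an arbitrary one-dimensional local Mori domain with quotient field $K$, let $a$ be a nonzero nonunit of $R$, and let $T = R^*$.
We verify conditions (1)--(3) of Theorem~\ref{MainTheorem} by writing $T$ as a directed union of rings to which Section~\ref{SectionPseudoradical} applies.
These are the overrings attached to strongly divisorial ideals, as in \cite{Barucci86}.

For a finite subset $X$ of $T$, the ideal $I = (R:R[X])$ of $R$ is nonzero.
Put $R_X = (R:I)$.
If $z \in R_X$, then $zI \cdot R[X] = zI \subseteq R$, so $zI \subseteq I$.
Hence $R_X = (I:I)$ is a ring.
It contains $R[X]$ and grows with $X$, and it lies in $T$ because $IR_X \subseteq R$.
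So $T$ is the directed union of the $R_X$.

Each $R_X$ is Mori.
Indeed, $R_X$ is an intersection of principal fractional ideals of $R$, and hence so is every divisorial ideal of $R_X$.
Multiplication by a fixed nonzero element of $I$ therefore turns a chain of divisorial ideals of $R_X$ into a chain of divisorial ideals of $R$.

By Section~\ref{SectionPreliminaries}, $T \ne K$ and $R[1/a] = K$.
Thus $a$ is a nonunit of $T$, and Section~\ref{SectionPseudoradical} applies to each $R_X$.
By \eqref{PiRegular}, every prime of $T$ that contains $a$ is maximal.
Since all nonzero primes contain $a$, the ring $T$ is one-dimensional with Jacobson radical $J = \sqrt{aT} \ne 0$.
An element of $K$ that is integral over $T$ is integral over some $R_X$, and so it lies in $R_X^* = R^* = T$.
This proves (1) and (2).

The image of $R_X$ in $T/J$ is a reduced homomorphic image of $R_X/aR_X$, which is zero-dimensional with finitely many primes.
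This image is therefore a finite product of fields.
Likewise the image of $R$ is a nonzero reduced homomorphic image of the zero-dimensional local ring $R/aR$, so it is a field.
This proves (3) and completes the proof of Theorem~\ref{MainTheorem}.

The statement about dimension does not require $R$ to be local.
Let $R$ be any one-dimensional Mori domain, let $\mathfrak{m}$ be a maximal ideal, and let $f = x/b \in (R_{\mathfrak{m}})^*$ with $x,b \in R$.
The argument with idempotents in Section~\ref{SectionPseudoradical} shows that $R/bR$ is a finite product of local rings.
So there is an $s \in R \setminus \mathfrak{m}$ that lies in $bR_{\mathfrak{n}}$ for every maximal ideal $\mathfrak{n} \ne \mathfrak{m}$.
Choose a nonzero $c \in R$ with $cf^j \in R_{\mathfrak{m}}$ for all $j$.
Then $c(sf)^j$ lies in the localization of $R$ at every maximal ideal, and so $sf \in R^*$.
Hence $(R^*)_{R \setminus \mathfrak{m}} = (R_{\mathfrak{m}})^*$.
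This ring is one-dimensional, because localizations of Mori domains are Mori \cite{Barucci00}.
Every chain of nonzero primes of $R^*$ lies over a single maximal ideal of $R$, so $R^*$ is one-dimensional.

\section{The second complete integral closure}

Since $R^*$ need not be completely integrally closed, we also describe the next step.
We show that a countable domain $E$ has the form $R^{**}$, with $R$ a one-dimensional local Mori domain, if and only if
\begin{enumerate}
\item $E$ is completely integrally closed and is not a field,
\item the pseudo-radical $P$ of $E$ is nonzero, and
\item $E/P$ contains a field.
\end{enumerate}

Suppose $E = R^{**}$, and let $a$ be a nonzero nonunit of $R$.
Roitman \cite{Roitman90} proved that $A^{**}$ is completely integrally closed for every Mori domain $A$.
Two applications of the third fact in Section~\ref{SectionPreliminaries} show that $E$ is not a field.
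Since $E[1/a]$ is a field, $P = \sqrt{aE}$.
As in Section~\ref{SectionNecessity}, the image of $R$ in $E/P$ is a field.

Conversely, suppose $E$ satisfies the three conditions, and let $T$ be the preimage in $E$ of a subfield of $E/P$.
Then $P$ is a nonzero maximal ideal of $T$.
A nonzero prime of $T$ contains a nonzero element $b \in P$, and $P = \sqrt{bE}$.
If $x \in P$ and $x^n \in bE$, then $x^{n+1} \in bP \subseteq bT$.
So the prime is $P$, and $T$ is a countable one-dimensional local domain.
By \eqref{LocalCase} there is a one-dimensional local Mori domain $R$ with $R^* = T'$.
We have $T' \subseteq E$ and $PE \subseteq T'$, and therefore $R^{**} = (T')^* = E^* = E$.

\section{Some familiar rings that occur}

We close with three ways in which the complete integral closure of a one-dimensional local Mori domain can fail to be Krull.

The first is that it may be a nondiscrete valuation ring, even inside a finitely generated field extension.
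Let $D$ be any two-dimensional regular local ring.
Let $V$ be a nondiscrete rank one valuation overring that dominates $D$ and has residue field algebraic over that of $D$.
For instance, $V$ may be the ring of the monomial valuation that gives the values $1$ and $\sqrt{2}$ to a regular system of parameters.
By Abhyankar \cite[Lemma 12]{Abhyankar}, $V$ is the union of the sequence of local quadratic transforms of $D$ along $V$, all of which are Noetherian.
So \eqref{LocalCase} yields a one-dimensional local Mori overring $R$ of $D$ with $R^* = V$.
No countability is needed here.

The second is that all localizations at maximal ideals may be DVRs while finite character fails.
Let $L$ be the field generated over $\mathbb{Q}$ by the square roots of all primes $q \equiv 1 \pmod 8$, and let $T$ be the integral closure of $\mathbb{Z}_{(2)}$ in $L$.
The prime $2$ splits completely in every finite subextension of $L$.
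Hence $T/2T$ is an infinite Boolean ring, and the localization of $T$ at each maximal ideal is a DVR with uniformizer $2$.
A finite subset of a Boolean ring generates a finite product of copies of $\mathbb{F}_2$.
By Theorem~\ref{MainTheorem}, this almost Dedekind domain is the complete integral closure of a one-dimensional local Mori domain.

The third is that both of the properties that characterize Krull domains may fail at once.
Let $u$ and $t$ be indeterminates, let $M$ be the maximal ideal of the valuation ring
\[ \bigcup_{n \ge 0} \mathbb{Q}(u)[t^{1/2^n}]_{(t^{1/2^n})}, \]
and let $T = \mathbb{Q} + M$.
This is a countable one-dimensional local domain, and it is integrally closed because $\mathbb{Q}$ is algebraically closed in $\mathbb{Q}(u)$.
So $T = R^*$ for a one-dimensional local Mori domain $R$.
However, $u$ lies in $T^*$ and not in $T$, and the principal ideals $t^{1/2^n}T$ ascend strictly.

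The third failure also occurs above a regular local ring.
The interval rings of Heinzer, Loper, Olberding and Toeniskoetter are one-dimensional integrally closed local overrings of a two-dimensional regular local ring $D$, and they are neither Mori nor completely integrally closed \cite[Sections 8, 9 and 15]{HLOT}.
When $D$ is countable, \eqref{LocalCase} with $B_0 = D$ shows that each of them is the complete integral closure of a one-dimensional local Mori overring of $D$.

By the theorems of Barucci quoted in the introduction, each Mori domain in this section has zero conductor in its complete integral closure and fails to be seminormal.
Neither hypothesis of those theorems can therefore be replaced by the assumption that the domain is local and one-dimensional.

\begin{thebibliography}{99}

\bibitem{Abhyankar}
S. Abhyankar, \textit{On the valuations centered in a local domain}, Amer. J. Math. \textbf{78} (1956), 321--348.

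\bibitem{Barucci83}
V. Barucci, \textit{On a class of Mori domains}, Comm. Algebra \textbf{11} (1983), 1989--2001.

\bibitem{Barucci86}
V. Barucci, \textit{Strongly divisorial ideals and complete integral closure of an integral domain}, J. Algebra \textbf{99} (1986), 132--142.

\bibitem{Barucci94}
V. Barucci, \textit{Seminormal Mori domains}, in: Commutative Ring Theory (F\`es, 1992), Lecture Notes in Pure and Appl. Math. 153, Dekker, New York, 1994, 1--12.

\bibitem{Barucci00}
V. Barucci, \textit{Mori domains}, in: Non-Noetherian Commutative Ring Theory, Math. Appl. 520, Kluwer, Dordrecht, 2000, 57--73.

\bibitem{BH}
V. Barucci and E. Houston, \textit{On the prime spectrum of a Mori domain}, Comm. Algebra \textbf{24} (1996), 3599--3622.

\bibitem{GR}
S. Gabelli and M. Roitman, \textit{On finitely stable domains, I}, J. Commut. Algebra \textbf{11} (2019), 49--67.

\bibitem{Gebru}
H. Gebru, \textit{Some results on a conjecture regarding Mori domain}, Math. J. Ibaraki Univ. \textbf{43} (2011), 43--50.

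\bibitem{HLOT}
W. Heinzer, K. A. Loper, B. Olberding and M. Toeniskoetter, \textit{Interval rings}, arXiv:2607.23823, 2026.

\bibitem{Lipman}
J. Lipman, \textit{Stable ideals and Arf rings}, Amer. J. Math. \textbf{93} (1971), 649--685.

\bibitem{Olberding}
B. Olberding, \textit{On the structure of stable domains}, Comm. Algebra \textbf{30} (2002), 877--895.

\bibitem{Roitman89}
M. Roitman, \textit{On Mori domains and commutative rings with $CC^{\perp}$ II}, J. Pure Appl. Algebra \textbf{61} (1989), 53--77.

\bibitem{Roitman90}
M. Roitman, \textit{On the complete integral closure of a Mori domain}, J. Pure Appl. Algebra \textbf{66} (1990), 55--79.

\end{thebibliography}

\end{document}
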